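\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[square]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{\textsc{Theorem}}
\newtheorem{lem}{\textsc{Lemma}}
\newtheorem{cor}{\textsc{Corollary}}
\newtheorem{prp}{\textsc{Proposition}}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ha}{\hat\alpha}
\newcommand{\hg}{\hat\gamma}
\newcommand{\ta}{\tilde\alpha}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Necessary and Sufficient Conditions for the Estimation\\ of the Parameters of the Pitman--Yor Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bayesian nonparametric inference for species sampling depends on the discount and the scale of the Pitman--Yor prior, which are usually learned from the data. Balocchi, Favaro and Naulet found the limits of the empirical Bayes estimator and of the posterior distribution of these parameters when the data come from a power law with a small remainder. In this paper, we let the data come from an arbitrary discrete distribution with infinite support, and we determine exactly when such limits exist. The discount estimator converges to $\rho\in[0,1]$ if and only if $\sum_j\log(1+tp_j)$ is regularly varying of index $\rho$, where the $p_j$'s are the species' probabilities. The estimator of the shifted scale has a positive finite limit if and only if the tail is of Dirichlet type, or is a power law that meets one explicit second-order condition. We also prove a Bernstein--von Mises theorem that makes no assumption on the tail. It holds whenever the estimated discount stays away from $0$ and $1$, provided that the prior on the scale has a polynomial tail, and under regular variation it holds for every prior on the scale.
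\end{abstract}

\section{Introduction}

Since the works of \citet{Fis} and \citet{Goo}, statisticians have asked what a sample $\X_n=(X_1,\dots,X_n)$ of individuals says about the species that it misses. The Bayesian nonparametric (BNP) answer of \citet{Lij} models the unknown distribution of the species as a Pitman--Yor process (PYP) with discount $\alpha\in[0,1)$ and scale $\theta>-\alpha$ \citep{PY}. The resulting predictions are explicit, but they are sensitive to $(\alpha,\theta)$. These parameters are therefore learned from the data, either through the marginal maximum likelihood estimator (MMLE) $(\ha_n,\hat\theta_n)$ or through a hyperprior. It is natural to ask what the two procedures do when the $X_i$'s are drawn independently from a fixed distribution $p$, with masses $(p_j)_{j\ge1}$, that is unrelated to the prior.

Let $\bar F_p(x)=\#\{j:p_j>x\}$. \citet[Theorems 4 and 5]{BFN} answer this question under the assumption that, for some $L>0$ and $\rho\in(0,1)$,
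\begin{equation}\label{eq:bfn}
\bar F_p(x)=Lx^{-\rho}\Big\{1+o\Big(\frac1{\log(1/x)}\Big)\Big\},\qquad x\to0 .
\end{equation}
They show that the MMLE converges in probability to a point determined by $(\rho,L)$. They also show that the posterior distribution is asymptotically a product of a Gaussian law for $\alpha$ and of a non-degenerate law for $\theta$.

Other sufficient conditions are available. \citet{FN} study the case $\theta=0$. For fixed $\theta$, \citet{FV21} prove that $\ha_n$ is consistent if $\bar F_p$ is regularly varying with index in $(0,1)$. \citet{FV22} add a polynomial bound on the remainder and a smoothness condition on the slowly varying factor. They obtain asymptotic normality, a Bernstein--von Mises (BvM) theorem for $\alpha$, and the limit of $\hat\theta_n$ when $\theta$ is confined to a compact or slowly growing interval. \citet{KMK} treat the well-specified model, where they prove uniqueness of the MMLE with high probability and mixed normality of $\ha_n$. Most recently, \citet{ABF} identify four regimes for $\hat\theta_n$, for data that need not be infinitely exchangeable. They assume that the number of species grows in a regularly varying way, and that the frequency spectrum converges faster than $1/\log n$. To our knowledge no necessary condition is known, and the joint posterior distribution has not been described when $\hat\theta_n$ diverges polynomially.

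\subsection{Our contributions}

We replace \eqref{eq:bfn} by conditions that are both necessary and sufficient. First, we show that $\ha_n$ and the posterior distribution of $\alpha$ follow an explicit deterministic sequence, whatever $p$ is. We characterize the convergence of this sequence over the whole range $[0,1]$ (Theorem~\ref{thm:disc}). Second, we prove a joint BvM theorem that involves no assumption on the tail of $p$, and that does not even require independent data (Theorem~\ref{thm:bvm}). Third, we find all the distributions $p$ for which the MMLE converges to a point of the parameter space (Theorem~\ref{thm:scale}), and all those for which the posterior distribution has the limit found by \citet{BFN} (Theorem~\ref{thm:post}). Assumption \eqref{eq:bfn} turns out not to be necessary, although its $o$ cannot be replaced by $O$ (Proposition~\ref{prp:ex}).

The necessity statements are of Mercerian type \citep[Chapter 5]{BGT}, since they deduce regular variation from the convergence of a ratio. They are in the spirit of the theorem of \citet{Mas} on Hill's estimator. Known converses in the occupancy problem start instead from the growth of the number of species \citep{GHP,Sch}. Our main tool is an exact identity, which expresses the expected score of $\alpha$ as the increment of a positive sequence (Lemma~\ref{lem:id}).

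\subsection{Organization of the paper}

Section~\ref{sec:frame} introduces the likelihood, the priors and the relevant functionals of $p$. Section~\ref{sec:main} contains the results, and Section~\ref{sec:disc} discusses their limits. All the proofs are in the Supplementary Material that follows the main text.

\section{The BNP species sampling framework}\label{sec:frame}

Throughout, $p$ is a discrete distribution with infinitely many positive masses. Unless stated otherwise, the $X_i$'s are i.i.d.\ from $p$. Let $N_{j,n}$ be the frequency of species $j$ in $\X_n$, and let $Z_{r,n}=\#\{j:N_{j,n}>r\}$, so that $K_n=Z_{0,n}$ is the number of observed species. We use the shifted scale $\gamma=\theta+\alpha$. The parameter space is then $[0,1)\times(0,\infty)$, with $\alpha=0$ corresponding to the Dirichlet process. Up to a constant, the marginal log-likelihood is \citep[Chapter 3]{Pit}
\begin{equation}\label{eq:lik}
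\ell_n(\alpha,\gamma)=\sum_{i=0}^{K_n-2}\log(\gamma+i\alpha)-\sum_{i=1}^{n-1}\log(\gamma+i-\alpha)+\sum_{r\ge1}Z_{r,n}\log(r-\alpha).
\end{equation}
If $1<K_n<n$, which is almost surely the case for large $n$, then $e^{\ell_n}$ is at most a data-dependent multiple of $\min(\gamma,1-\alpha)(1+\gamma)^{K_n-n}$. Hence $\ell_n$ has a maximizer. We write $(\ha_n,\hg_n)$ for any measurable choice of it.

For the hierarchical approach we take a prior $G_\alpha\otimes G_\gamma$. The probability $G_\alpha$ has a continuous positive density $g_\alpha$ on $(0,1)$. The measure $G_\gamma$ is nonzero, possibly improper, and such that
\[
\int_0^\infty\min(\gamma,\gamma^{-d})\,G_\gamma(\dd\gamma)<\infty\quad\text{for some }d>0 .
\]
This is just what makes the posterior distribution $\Pi(\cdot\mid\X_n)$ proper for large $n$.

For $\alpha\in[0,1)$ define
\[
B_n(\alpha)=\sum_{r\ge1}\frac{Z_{r,n}}{r-\alpha},\qquad U_n(\alpha)=K_n-\alpha B_n(\alpha),\qquad \kappa_n=\E K_n,\qquad u_n(\alpha)=\E U_n(\alpha).
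\]
Up to an additive constant, $U_n(\alpha)$ is $\alpha$ times the score of the submodel $\theta=0$. Since $\Pr[N_{j,n}>r]=n\int_0^{p_j}\binom{n-1}{r}x^r(1-x)^{n-1-r}\dd x$, its mean is, for $\alpha>0$, the explicit linear functional
\begin{equation}\label{eq:un}
u_n(\alpha)=\int_0^1\bar F_p(x)k_{n,\alpha}(x)\,\dd x,\qquad k_{n,\alpha}(x)=n\sum_{r=0}^{n-1}\frac{\alpha}{\alpha-r}\binom{n-1}{r}x^r(1-x)^{n-1-r}.
\end{equation}
For $n\ge2$ the function $u_n$ is concave, and it decreases from $\kappa_n$ to $-\infty$. We denote its zero by $\alpha_n$; a Poissonized version of this centering is used by \citet{FV22}. Finally, we set
\[
\Lambda_p(t)=\sum_{j\ge1}\log(1+tp_j),
\]
and we write $f\in\RV_\rho$ if $f(\lambda t)/f(t)\to\lambda^\rho$ as $t\to\infty$, for every $\lambda>0$.

\section{Estimation of the prior's parameters}\label{sec:main}

\subsection{The discount parameter}

We begin with $\alpha$, for which the empirical and the hierarchical approaches always agree to first order.

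\begin{thm}\label{thm:disc}
For every $p$ and every $\delta>0$, almost surely, $\ha_n-\alpha_n\to0$ and $\Pi(|\alpha-\alpha_n|>\delta\mid\X_n)\to0$. Moreover, for $\rho\in[0,1]$ the following are equivalent:
\begin{itemize}
\item[i)] $\ha_n\to\rho$ in probability;
\item[ii)] $\Pi(|\alpha-\rho|>\delta\mid\X_n)\to0$ in probability, for every $\delta>0$;
\item[iii)] $\Lambda_p\in\RV_\rho$.
\end{itemize}
In this case i) and ii) hold almost surely. If $\rho\in(0,1)$, then iii) is equivalent to $\bar F_p(1/\cdot)\in\RV_\rho$.
\end{thm}

See Section~\ref{s:disc} for the proof of Theorem~\ref{thm:disc}. The theorem shows that regular variation is more than a convenient hypothesis. If the estimated discount settles at an interior value, then $p$ must be regularly varying, and that value must be its index.

\subsection{The shape of the posterior distribution}

Let $\psi$ be the digamma function. For $\alpha\in(0,1)$ and $\gamma,S>0$ put
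\[
\sigma(\alpha,\gamma)=\psi(\gamma/\alpha)-\alpha\psi(\gamma+1-\alpha),\qquad \mu_{\alpha,S}(\gamma)=\frac{\Gamma(\gamma+1-\alpha)}{\Gamma(\gamma/\alpha)}S^{\gamma/\alpha}.
\]
The map $\sigma(\alpha,\cdot)$ is an increasing bijection from $(0,\infty)$ onto $\mathbb R$; see \eqref{eq:sig}. Let $H_{\alpha,S}$ be the probability proportional to $\mu_{\alpha,S}(\gamma)G_\gamma(\dd\gamma)$. Let $H_n$ be the probability proportional to $e^{\ell_n(\ha_n,\gamma)}G_\gamma(\dd\gamma)$, and set
\[
\hat S_n=\frac{K_n}{n^{\ha_n}},\qquad \hat V_n=\frac{K_n}{\ha_n^2}+\sum_{r\ge1}\frac{Z_{r,n}}{(r-\ha_n)^2}.
\]
The next theorem is deterministic. In it, $n$ may run through a subsequence.

\begin{thm}\label{thm:bvm}
Consider any sequence of samples such that, for some $\epsilon>0$,
\begin{equation}\label{eq:R}
K_n/n\to0,\qquad K_n/\log n\to\infty,\qquad \epsilon\le\ha_n\le1-\epsilon .
\end{equation}
Then the MMLE is unique for large $n$, and
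\begin{equation}\label{eq:gam}
\sigma(\ha_n,\hg_n)=\log\hat S_n+o(1).
\end{equation}
Furthermore,
\begin{equation}\label{eq:bvm}
\big\|\Pi(\cdot\mid\X_n)-N(\ha_n,\hat V_n^{-1})\otimes H_n\big\|_{\TV}\to0
\end{equation}
under either of the following conditions:
\begin{itemize}
\item[a)] on some half-line $[t_0,\infty)$, $G_\gamma$ has a positive density with $g_\gamma(s)/g_\gamma(t)\le C\max(s/t,t/s)^{C}$ for a constant $C$;
\item[b)] $\hg_n\log^2K_n=o(\sqrt{K_n})$.
\end{itemize}
Under b), also $\|H_n-H_{\ha_n,\hat S_n}\|_{\TV}\to0$. For a random sample from an arbitrary $p$, the first two conditions in \eqref{eq:R} hold almost surely along the indices $n$ that satisfy the third.
\end{thm}

See Section~\ref{s:bvm} for the proof of Theorem~\ref{thm:bvm}. Condition a) covers $\dd\gamma$, $\dd\gamma/\gamma$, and the Pareto, half-Cauchy and inverse Gamma priors. With such a prior, the only requirement for a random sample is the usual one that the estimate stays away from the boundary. The theorem also applies, in probability, in the four regimes of \citet{ABF}, where \eqref{eq:R} is satisfied. For arbitrary priors, the power $\sqrt{K_n}$ in b) cannot be improved; see Remark~\ref{rmk:sharp}. Under regular variation, b) is automatic.

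\begin{cor}\label{cor:rv}
Let $\bar F_p(1/\cdot)\in\RV_\rho$ with $\rho\in(0,1)$. Then, almost surely, \eqref{eq:gam} holds, $\hat V_n/K_n\to\pi/(\rho\sin\pi\rho)$, and for every $G_\gamma$
\[
\Big\|\Pi(\cdot\mid\X_n)-N\Big(\ha_n,\frac{\rho\sin\pi\rho}{\pi K_n}\Big)\otimes H_{\ha_n,\hat S_n}\Big\|_{\TV}\to0 .
\]
Moreover $\ha_n-\alpha_n=O_p(\kappa_n^{-1/2})$ and, almost surely,
\begin{equation}\label{eq:bias}
\ha_n-\rho=\{1+o(1)\}\frac{\sin\pi\rho}{\pi}\,\frac{u_n(\rho)}{\kappa_n}+O(n^{-\rho/5}).
\end{equation}
\end{cor}

See Section~\ref{s:cor} for the proof of Corollary~\ref{cor:rv}. By Theorem~\ref{thm:disc}, its hypothesis holds whenever the posterior distribution of $\alpha$ concentrates at an interior point. For this corollary, the proof uses the continuity and positivity of $g_\alpha$ only near $\rho$.

\subsection{The scale parameter}

We now determine when the scale has a limit. For $\rho\in(0,1)$ and $S>0$, we say that $p$ satisfies \emph{condition} $\mathrm P(\rho,S)$ if
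\[
\bar F_p(x)\sim\frac{S}{\Gamma(1-\rho)}\,x^{-\rho}\quad\text{as }x\to0,\qquad\text{and}\qquad u_n(\rho)=o\Big(\frac{n^{\rho}}{\log n}\Big)\quad\text{as }n\to\infty .
\]

\begin{thm}\label{thm:scale}
Let $\gamma_*\in(0,\infty)$. Then $\hg_n\to\gamma_*$ in probability if and only if one of the following holds:
\begin{itemize}
\item[i)] $\bar F_p(x)\sim\gamma_*\log(1/x)$ as $x\to0$;
\item[ii)] $p$ satisfies $\mathrm P(\rho,e^{\sigma(\rho,\gamma_*)})$ for some $\rho\in(0,1)$.
\end{itemize}
In this case $(\ha_n,\hg_n)\to(\rho,\gamma_*)$ almost surely, with $\rho=0$ under i).
\end{thm}

See Section~\ref{s:scale} for the proof of Theorem~\ref{thm:scale}. Nothing is assumed about $\ha_n$ or about the tail of $p$. Indeed, the proof shows that $\ha_n$ converges to a limit in $[0,1)$ as soon as $\log\hg_n$ is bounded in probability. Case i) contains the geometric distributions. It also contains almost every draw from a Dirichlet process with scale $\theta_0$, since then $K_n/\log n\to\theta_0$ almost surely \citep{KH}. Thus $\theta_0$ is estimated consistently when the true discount is zero, even if this is not known. The hierarchical approach obeys the same condition as in case ii).

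\begin{thm}\label{thm:post}
Let $\rho\in(0,1)$ and $S>0$, and assume that $G_\gamma$ is not concentrated at one point. The following are equivalent:
\begin{itemize}
\item[i)] $p$ satisfies $\mathrm P(\rho,S)$;
\item[ii)] almost surely, $\ha_n\to\rho$ and $\|\Pi(\cdot\mid\X_n)-N(\ha_n,\hat V_n^{-1})\otimes H_{\rho,S}\|_{\TV}\to0$;
\item[iii)] $\Pi(\cdot\mid\X_n)$ converges weakly to $\delta_\rho\otimes H_{\rho,S}$, in probability.
\end{itemize}
\end{thm}

See Section~\ref{s:post} for the proof of Theorem~\ref{thm:post}. With $S=L\Gamma(1-\rho)$, the limits $\gamma_*$ and $H_{\rho,S}$ are those of \citet{BFN}. The next proposition compares $\mathrm P(\rho,S)$ with their assumption.

\begin{prp}\label{prp:ex}
Let $\rho\in(0,1)$, $L>0$ and $S=L\Gamma(1-\rho)$. Suppose that $\bar F_p(e^{-s})=Le^{\rho s}\{1+\xi(s)\}$, with $\xi(s)\to0$ as $s\to\infty$.
\begin{itemize}
\item[i)] If $\xi(s+v)-\xi(s)=o(1/s)$ locally uniformly in $v$, then $\mathrm P(\rho,S)$ holds.
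\item[ii)] For each $\tau\in(0,1]$ there is a $p$ with $\xi(s)=s^{-\tau}\cos s+O(e^{-\rho s})$. For this $p$ there are constants $a>0$ and $\omega$ such that, almost surely,
\[
\sigma(\ha_n,\hg_n)=\log S-(\log n)^{1-\tau}\{a\cos(\log n+\omega)+o(1)\}.
\]
\end{itemize}
\end{prp}

See Section~\ref{s:ex} for the proof of Proposition~\ref{prp:ex}. Part i) contains \eqref{eq:bfn}, and also much larger remainders such as $\xi(s)=1/\log s$. Part ii) with $\tau=1$ shows that the MMLE can fail to converge if the $o$ in \eqref{eq:bfn} is replaced by $O$. With $\tau<1$ it gives $\liminf\hg_n=0$ and $\limsup\hg_n=\infty$, although $\bar F_p(x)\sim Lx^{-\rho}$.

\section{Discussion}\label{sec:disc}

The two parameters of the PYP prior respond very differently to misspecification. The discount has a limit exactly under regular variation. The scale has one only under the much more rigid conditions of Theorem~\ref{thm:scale}. A drifting estimate of $\theta$ is therefore compatible with independent data, even from an asymptotic power law. Nevertheless, by Theorem~\ref{thm:bvm}, the posterior distribution keeps its product form.

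Some questions remain. Theorems~\ref{thm:disc} and~\ref{thm:scale} include the endpoints of the range of $\alpha$, but we do not describe the shape of the posterior distribution when $\ha_n$ approaches $0$ or $1$. Nor do we derive the limit law of $\ha_n-\alpha_n$, for which we refer to \citet{FV22} under their additional conditions.

\bigskip
\begin{center}{\Large\textbf{Supplementary Material}}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\noindent We often write $K,\ell,\ha,\hg$ for $K_n,\ell_n,\ha_n,\hg_n$. The letters $c$ and $C$ denote positive constants, which may change from line to line.

\section{Auxiliary results on occupancy counts}\label{s:aux}

For $\beta\in[0,1)$ put $b_n(\beta)=\E B_n(\beta)$ and
\[
w_n(\beta)=\E\sum_{j\ge1}\sum_{r=1}^{N_{j,n}}\frac1{r-\beta},\qquad v_n(\beta)=\frac{\Gamma(n+1-\beta)}{n!}\,w_n(\beta),
\]
with $w_0=u_0=0$. We have $\kappa_n\to\infty$ and $\kappa_n=o(n)$. The definitions and Gautschi's inequality give
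\begin{equation}\label{eq:basic}
\begin{gathered}
\max\Big\{b_n(\beta),\frac{\kappa_n}{1-\beta}\Big\}\le w_n(\beta)\le b_n(\beta)+\frac{\kappa_n}{1-\beta},\\
w_n(0)\le w_n(\beta)\le\frac{w_n(0)}{1-\beta},\qquad (n+1)^{-\beta}\le\frac{v_n(\beta)}{w_n(\beta)}\le n^{-\beta}.
\end{gathered}
\end{equation}
We use the following classical fact \citep[Section 7]{GHP}; see also \citet{Kar}. For $\rho\in[0,1)$ and $l\in\RV_0$,
\begin{equation}\label{eq:karlin}
\bar F_p(1/t)\sim t^\rho l(t)\quad\Longleftrightarrow\quad\kappa_n\sim\Gamma(1-\rho)n^\rho l(n).
\end{equation}
It is Karamata's Tauberian theorem for $\sum_j(1-e^{-np_j})=n\int_0^1\bar F_p(x)e^{-nx}\dd x$, a quantity that differs from $\kappa_n$ by $o(1)$.

\begin{lem}\label{lem:id}
Fix $\beta\in[0,1)$, and drop it from the notation. The sequence $(w_n)$ is increasing and concave, and
\begin{gather}
n(w_n-w_{n-1})=\beta w_n+u_n\le\frac{\kappa_n}{1-\beta},\label{eq:id}\\
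v_n-v_{n-1}=\frac{\Gamma(n-\beta)}{n!}\,u_n,\qquad |v_n-v_{n-1}|\le\frac{v_n}{n-1}\quad(n\ge2).\label{eq:v}
\end{gather}
Let $q_r=\Gamma(r+1-\beta)/\{\Gamma(1-\beta)r!\}$, and let $\nu_t$ be negative Binomial with $\Pr[\nu_t=r]=q_rt^r(1+t)^{\beta-1-r}$. Then
\begin{equation}\label{eq:mix}
\Lambda_p(t)=\E\,w_{\nu_t},\qquad t\Lambda_p'(t)-\beta\Lambda_p(t)=\E\,u_{\nu_t}.
\end{equation}
\end{lem}

\begin{proof}
Deleting $X_i$ lowers the double sum that defines $w_n$ by $1/(N-\beta)$, where $N$ is the frequency of the species of $X_i$. Hence $w_n-w_{n-1}=\E[1/(N-\beta)]$, which is positive and nonincreasing in $n$. Summing over $i$ gives
\[
n(w_n-w_{n-1})=\E\sum_{j:N_{j,n}\ge1}\frac{N_{j,n}}{N_{j,n}-\beta}=\kappa_n+\beta(w_n-b_n).
\]
This is \eqref{eq:id}, and the identity in \eqref{eq:v} is a rearrangement of it. Concavity gives $0\le n(w_n-w_{n-1})\le w_n$. Thus $|u_n|\le w_n$, and the bound in \eqref{eq:v} follows.

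The variable $\nu_t$ is Poisson with mean $t$ times a $\mathrm{Gamma}(1-\beta,1)$ variable. Therefore, for any sequence $f$ with bounded increments,
\[
t\frac{\dd}{\dd t}\E f(\nu_t)=\E\big[\nu_t\{f(\nu_t)-f(\nu_t-1)\}\big].
\]
For $f(N)=\sum_{r=1}^N(r-\beta)^{-1}$ the right side equals $t/(1+t)$, because $rq_r/(r-\beta)=q_{r-1}$. So $\E f(\nu_t)=\log(1+t)$. In a sample of size $\nu_t$, the frequency of species $j$ is distributed as $\nu_{tp_j}$. Summing over $j$ gives the first identity in \eqref{eq:mix}. The second follows by taking $f(n)=w_n$ and using \eqref{eq:id}.
\end{proof}

The case $\beta=0$ of \eqref{eq:id} reads $w_n(0)=\sum_{i\le n}\kappa_i/i$. Consequently,
\begin{equation}\label{eq:w0}
w_n(0)/\log n\to\infty,\qquad w_n(0)=o(n),\qquad w_n(0)\le\kappa_n(1+\log n).
\end{equation}

\begin{lem}\label{lem:taub}
For $\rho\in[0,1]$, we have $\alpha_n\to\rho$ if and only if $\Lambda_p\in\RV_\rho$. For $\rho\in(0,1)$ this is equivalent to $\bar F_p(1/\cdot)\in\RV_\rho$, and then, for every $\beta\in[0,1)$,
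\begin{equation}\label{eq:W}
\frac{w_n(\beta)}{\kappa_n}\to W(\beta):=\frac{\Gamma(\rho)\Gamma(1-\beta)}{\Gamma(1-\beta+\rho)},\qquad \frac{u_n(\beta)}{\kappa_n}\to(\rho-\beta)W(\beta).
\end{equation}
\end{lem}

\begin{proof}
Let $\alpha_n\to\rho$. If $0<\beta<\rho$, then $u_n(\beta)>0$ for large $n$. Since $\Lambda_p(t)\to\infty$, \eqref{eq:mix} gives $\liminf t\Lambda_p'(t)/\Lambda_p(t)\ge\beta$. In the same way, the upper limit is at most $\beta$ if $\rho<\beta<1$. The ratio always lies in $[0,1]$, so it tends to $\rho$. Hence $\Lambda_p\in\RV_\rho$.

Conversely, let $\Lambda_p\in\RV_\rho$ and fix $\beta$. By \eqref{eq:mix}, $\sum_nq_nw_nz^n=(1-z)^{\beta-1}\Lambda_p(z/(1-z))$. Karamata's Tauberian theorem for power series \citep[Corollary 1.7.3]{BGT} yields
\[
\sum_{i\le n}q_iw_i\sim\frac{n^{1-\beta}\Lambda_p(n)}{\Gamma(2-\beta+\rho)} .
\]
Now $q_i\sim i^{-\beta}/\Gamma(1-\beta)$ and $(w_i)$ is increasing. Compare $w_n$ with the terms of this sum in $(n,\lambda n]$ and in $(n/\lambda,n]$, and let $\lambda\downarrow1$. This gives
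\begin{equation}\label{eq:wL}
w_n(\beta)\sim\frac{\Gamma(1-\beta)}{\Gamma(1-\beta+\rho)}\,\Lambda_p(n).
\end{equation}
By concavity, $w_n-w_{n-1}$ lies between the mean increments over the same two ranges. Hence $n(w_n-w_{n-1})/w_n\to\rho$, that is, $u_n(\beta)/w_n(\beta)\to\rho-\beta$. As $\beta$ is arbitrary, $\alpha_n\to\rho$.

Let now $\rho\in(0,1)$. If $\Lambda_p\in\RV_\rho$, then $\kappa_n=u_n(0)\sim\rho w_n(0)\sim\Lambda_p(n)/\Gamma(\rho)$. This gives \eqref{eq:W} and, by \eqref{eq:karlin}, $\bar F_p(1/\cdot)\in\RV_\rho$. Conversely, the latter property and \eqref{eq:karlin} give $w_n(0)\sim\kappa_n/\rho$. Then \eqref{eq:mix} with $\beta=0$ shows that $t\Lambda_p'(t)/\Lambda_p(t)\to\rho$.
\end{proof}

The variance bounds below come from the Efron--Stein argument of \citet{BFN}.

\begin{lem}\label{lem:conc}
For $\beta\in[0,1)$ we have $\var K_n\le\kappa_n$ and $\var B_n(\beta)\le2\E Z_{1,n}/(1-\beta)^2\le2\kappa_n/(1-\beta)^2$. Almost surely, $K_n=\kappa_n+O(\kappa_n^{3/4})$ and $B_n(\beta)=b_n(\beta)+O(b_n(\beta)^{3/4})$.
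\end{lem}

\begin{proof}
The Efron--Stein inequality bounds a variance by $\sum_i\E(Y-Y^{(i)})^2$, where $Y^{(i)}$ is the statistic $Y$ computed without $X_i$ \citep[Theorem 3.1]{BLM}. For $K_n$ the sum of squares is the number of singletons. For $B_n(\beta)$ it is $\sum_{j:N_{j,n}\ge2}N_{j,n}/(N_{j,n}-1-\beta)^2\le2Z_{1,n}/(1-\beta)^2$.

Let $Y_n$ be either statistic and $y_n=\E Y_n$. Then $Y_n$ is nondecreasing, $y_n\uparrow\infty$ with bounded increments, and $\var Y_n=O(y_n)$. Let $n_i$ be the first $n$ with $y_n\ge i^3$. By Chebyshev's inequality and the Borel--Cantelli lemma, $|Y_{n_i}-y_{n_i}|\le y_{n_i}^{3/4}$ for large $i$. Monotonicity fills the gaps, because $y_{n_{i+1}}-y_{n_i}=O(i^2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:disc}}\label{s:disc}

With $h_n=h_n(\alpha,\gamma)=\sum_{i=1}^{n-1}(\gamma+i-\alpha)^{-1}$, we have
\begin{equation}\label{eq:grad}
\partial_\gamma\ell=\sum_{i=0}^{K-2}\frac1{\gamma+i\alpha}-h_n,\qquad \partial_\alpha\ell=\sum_{i=0}^{K-2}\frac{i}{\gamma+i\alpha}+h_n-B_n(\alpha).
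\end{equation}
At a maximizer $\partial_\gamma\ell=0$ and $\alpha\,\partial_\alpha\ell=0$, also when $\ha=0$. Hence
\begin{equation}\label{eq:est}
U_n(\ha)=1+(\hg-\ha)\,h_n(\ha,\hg).
\end{equation}
Fix a compact set $J\subset(0,\infty)$ with $G_\gamma(J)>0$. Let $\ta_n$ be the zero of $U_n$, so that $K=\ta_nB_n(\ta_n)$. The next two lemmas are deterministic.

\begin{lem}\label{lem:large}
Suppose that $K/n\to0$, $K/\log n\to\infty$ and $B_n(0)=O(K)$. Let $A\subset(0,1)$ be compact and let $\eta>0$. For large $n$ and all $\gamma>\eta K$,
\[
\sup_{\alpha}\ell(\alpha,\gamma)\le\inf_{A\times J}\ell-K-d\log\gamma .
\]
In particular, the region $\{\gamma>\eta K\}$ contains no maximizer, and its posterior probability tends to zero.
\end{lem}

\begin{proof}
Let $\ell^*=K\log K-\log(n-1)!+\sum_{r\ge1}Z_{r,n}\log r$. On $A\times J$, the first sum in \eqref{eq:lik} is at least $K\log K-O(K)$, and the second is at most $\log(n-1)!+O(\log n)$. The third is at least $\sum_rZ_{r,n}\log r-B_n(\alpha)$, where $B_n(\alpha)\le B_n(0)/(1-\alpha)=O(K)$. Thus $\inf_{A\times J}\ell\ge\ell^*-O(K)$.

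For $\gamma>\eta K\ge2$ we have $\gamma+i-\alpha\ge i+\gamma/2$. For $i\ge K$, concavity gives $\log(1+\gamma/(2i))\ge\{K/(2i)\}\log(1+\gamma/K)$. Therefore
\[
\ell(\alpha,\gamma)-\ell^*\le K\log\Big(1+\frac\gamma K\Big)-\sum_{i=K}^{n-1}\log\Big(1+\frac{\gamma}{2i}\Big)\le-K\log\Big(1+\frac\gamma K\Big)\Big\{\frac12\log\frac nK-1\Big\}.
\]
The claim follows, since $n/K\to\infty$ and $\log\gamma\le\log K+\log(1+\gamma/K)$.
\end{proof}

\begin{lem}\label{lem:loc}
Suppose that $K\to\infty$, $K/n\to0$ and $\{K+B_n(0)\}/\log n\to\infty$. Then $\ha_n-\ta_n\to0$ for every choice of maximizer, and $\Pi(|\alpha-\ta_n|>\delta\mid\X_n)\to0$ for every $\delta>0$.
\end{lem}

\begin{proof}
Passing to subsequences, assume that $\ta_n\to a\in[0,1]$.

Let $a<\beta<1$. For large $n$ we have $K\le\ta_nB_n(\beta)$, so $B_n(\beta)\ge\max\{K,B_n(0)\}\gg\log n$. Also $h_n\le(1-\alpha)^{-1}+1+\log n$, and $B_n(\alpha)-(1-\alpha)^{-1}$ is nondecreasing because $Z_{1,n}\ge1$. Hence, uniformly in $\alpha\ge\beta$ and $\gamma>0$,
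\[
\partial_\alpha\ell\le K/\beta-B_n(\beta)+O(\log n)\le-(1-\ta_n/\beta)B_n(\beta)+O(\log n)\le-M_n,
\]
for some $M_n\to\infty$. So $\ha<\beta$. Given any $\gamma$, the posterior probability of $\{\alpha>\beta+2\delta\}$ is at most $e^{-\delta M_n}/G_\alpha([\beta,\beta+\delta])$, which tends to zero.

Let $0<\beta<a$. Then $B_n(0)\le B_n(\beta)\le K/\ta_n$ for large $n$, so Lemma~\ref{lem:large} allows us to restrict to $\gamma\le\eta K$. For such $\gamma$ and for $\alpha\le\beta$,
\[
\partial_\alpha\ell\ge K\Big\{\int_0^1\frac{y\,\dd y}{\eta+\beta y}-\frac1a+o(1)\Big\}.
\]
This tends to $+\infty$ if $\eta$ is small enough, and we conclude as before.
\end{proof}

For a random sample, the hypotheses of Lemma~\ref{lem:loc} hold almost surely, by Lemma~\ref{lem:conc}, \eqref{eq:basic} and \eqref{eq:w0}. Let $\beta\in(0,1)$ be rational. If $\alpha_n\le\beta-\delta$, then $\kappa_n=\alpha_nb_n(\alpha_n)\le(\beta-\delta)b_n(\beta)$. For large $n$, Lemma~\ref{lem:conc} then gives $K<\beta B_n(\beta)$, that is, $\ta_n<\beta$. Likewise $\alpha_n\ge\beta+\delta$ implies $\ta_n>\beta$ for large $n$. Hence $\ta_n-\alpha_n\to0$ almost surely, and the first assertion of the theorem follows. Each of i) and ii) is therefore equivalent to $\alpha_n\to\rho$, and Lemma~\ref{lem:taub} completes the proof.\qed

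\section{Proof of Theorem~\ref{thm:bvm}}\label{s:bvm}

By Lemma~\ref{lem:loc}, $\ta_n\ge\epsilon/2$ for large $n$, so that $B_n(0)\le2K/\epsilon$. The same bound proves the last assertion of the theorem, because for a random sample $\{K+B_n(0)\}/\log n\to\infty$ almost surely.

Let $A=[\epsilon/2,1-\epsilon/2]$. By Lemmas~\ref{lem:large} and~\ref{lem:loc}, we can choose $\eta_n\to0$, with $\eta_n\ge K^{-1/2}$, so that $R_n=A\times(0,\eta_nK]$ has the following properties. Every maximizer lies in the interior of $R_n$ and has $\gamma\le\eta_nK/2$; moreover $\Pi(R_n\mid\X_n)\to1$ and $H_n((0,\eta_nK])\to1$. All the estimates below are uniform on $R_n$.

\subsection{Concavity}

Let $V_n(\alpha)=K/\alpha^2+\sum_{r\ge1}Z_{r,n}/(r-\alpha)^2$. Since $Z_{r,n}\le K$, we have $V_n\asymp K$ and $V_n'=O(K)$ on $A$. Differentiating \eqref{eq:grad}, and using $\sum_{i<K}\gamma/(\gamma+i\alpha)=o(K)$, we get
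\begin{equation}\label{eq:aa}
-\partial_\alpha^2\ell=V_n(\alpha)+o(K).
\end{equation}
With $\lambda(\gamma)=\log\{K/(1+\gamma)\}$,
\begin{equation}\label{eq:ag}
c\le-\partial_\alpha\partial_\gamma\ell=\sum_{i=0}^{K-2}\frac{i}{(\gamma+i\alpha)^2}+\sum_{i=1}^{n-1}\frac1{(\gamma+i-\alpha)^2}\le C\lambda(\gamma).
\end{equation}
Next, for $\alpha\in A$ and all $\gamma>0$,
\begin{equation}\label{eq:sig}
\frac{\partial_\gamma\sigma(\alpha,\gamma)}{\alpha}=\sum_{i\ge0}\Big\{\frac1{(\gamma+i\alpha)^2}-\frac1{(\gamma+i+1-\alpha)^2}\Big\}\ge\frac{c}{1+\gamma}.
\end{equation}
Indeed, every term is positive, and for $i\ge\gamma$ the ratio $(\gamma+i+1-\alpha)/(\gamma+i\alpha)$ is at least $1+\epsilon/4$. It follows that
\begin{equation}\label{eq:gg}
-\partial_\gamma^2\ell\ge\frac{\partial_\gamma\sigma}{\alpha}-\frac CK\ge\frac{c}{1+\gamma}.
\end{equation}
Since $\delta_n:=\sup_{\gamma\le\eta_nK}(1+\gamma)\lambda(\gamma)^2/K\to0$, the Hessian of $\ell$ is negative definite on the convex set $R_n$. The maximizer is therefore unique.

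Put $f(\gamma)=\ell(\ha,\gamma)$ and $\mu=\mu_{\ha,\hat S_n}$. Write the two sums in $\partial_\gamma\ell$ as differences of digamma functions, and use $\psi(z)=\log z+O(1/z)$. This gives
\begin{equation}\label{eq:fp}
f'(\gamma)=\frac{\log\hat S_n-\sigma(\ha,\gamma)}{\ha}+O\Big(\frac{1+\gamma}{K}\Big)=(\log\mu)'(\gamma)+O\Big(\frac{1+\gamma}{K}\Big).
\end{equation}
Taking $\gamma=\hg$ proves \eqref{eq:gam}.

\subsection{Reduction to a tail bound}

Let $D(\gamma)=(\gamma-\hg)^2/(1+\gamma+\hg)$ and $\Delta(\gamma)=K^{-1/2}\partial_\alpha\ell(\ha,\gamma)$. We have $\Delta(\hg)=0$, and the mean of $\lambda$ between $\gamma$ and $\hg$ is at most $1+\lambda(\gamma\vee\hg)$. So \eqref{eq:ag} and \eqref{eq:gg} give
\begin{equation}\label{eq:Delta}
|\Delta(\gamma)|\le\frac{C|\gamma-\hg|\,\lambda(\gamma\vee\hg)}{\sqrt K},\qquad \Delta(\gamma)^2\le C\delta_nD(\gamma),\qquad f(\gamma)\le f(\hg)-cD(\gamma).
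\end{equation}
Set $z=\hat V_n^{1/2}(\alpha-\ha)$. On $R_n$, the posterior density of $(z,\gamma)$ with respect to $\dd z\otimes H_n$ is proportional to
\[
Q(z,\gamma)=e^{\ell(\alpha,\gamma)-f(\gamma)}\,g_\alpha(\alpha)/g_\alpha(\ha).
\]
By \eqref{eq:aa} and Taylor's formula in $\alpha$, we have $Q\le C\exp(C|\Delta z|-cz^2)$, whence $\int Q\,\dd z\le Ce^{C\Delta^2}$. Moreover $Q-e^{-z^2/2}\to0$ uniformly for bounded $z$, on any sets where $\Delta\to0$ uniformly. By dominated convergence, \eqref{eq:bvm} follows if we find sets $E_n$ such that
\begin{equation}\label{eq:goal}
\sup_{E_n}|\Delta|\to0,\qquad\int_{(0,\eta_nK]\setminus E_n}e^{C\Delta^2}\,\dd H_n\to0 .
\end{equation}

\subsection{The tail bound under b)}

Let $\gamma_1=\max(1,\hg,\max J)$ and $E_n=(0,M\gamma_1\log K]$, where $M$ is a large constant. The first part of \eqref{eq:goal} follows from \eqref{eq:Delta} and b). On $[\min J,\infty)$ we have $f'\le C\log K$, so $f(\gamma_1)\le\inf_Jf+C\gamma_1\log K$. Since $f'(\gamma_1)\le0$, \eqref{eq:gg} gives $f(\gamma)\le f(\gamma_1)-c\gamma$ for $\gamma\ge2\gamma_1$. In that range $\Delta(\gamma)^2\le C\delta_n\gamma$. Hence, if $M$ is large enough,
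\[
f(\gamma)+C\Delta(\gamma)^2\le\inf_Jf-c\gamma\qquad\text{on }(0,\eta_nK]\setminus E_n .
\]
The integral in \eqref{eq:goal} is thus at most $\int_{E_n^c}e^{-c\gamma}G_\gamma(\dd\gamma)/G_\gamma(J)$, which tends to zero.

By \eqref{eq:fp} and b), $f-\log\mu$ is constant on $E_n$ up to $o(1)$, and $(\log\mu)'(\gamma_1)\le o(1)$. By \eqref{eq:sig}, $(\log\mu)''\le-c/(1+\gamma)$ on $(0,\infty)$. The argument just given therefore shows that $H_{\ha,\hat S_n}(E_n^c)\to0$. Hence $\|H_n-H_{\ha,\hat S_n}\|_{\TV}\to0$.

\subsection{The tail bound under a)}

Along the indices with $\hg\le K^{1/4}$ condition b) holds, so we may assume that $\hg\to\infty$. Take $E_n=\{D\le\delta_n^{-1/2}\}$. By \eqref{eq:Delta}, $\sup_{E_n}|\Delta|\to0$, and
\[
\exp\{C\Delta(\gamma)^2+f(\gamma)-f(\hg)\}\le e^{-cD(\gamma)} .
\]
Since $f''\ge-C/\gamma$ for $\gamma\ge1$, we have $\int e^{f-f(\hg)}\dd G_\gamma\ge c\,g_\gamma(\hg)\sqrt{\hg}$. It remains to check that the integral of the left side of the display, outside $E_n$ and against $G_\gamma$, is $o(g_\gamma(\hg)\sqrt{\hg})$.

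On $[\hg/2,2\hg]$ this is a Gaussian tail bound, because there $g_\gamma\asymp g_\gamma(\hg)$ and $D\asymp(\gamma-\hg)^2/\hg$. On the rest of $[t_0,\eta_nK]$ we have $D\ge c\max(\gamma,\hg)$, which absorbs the polynomial factor in a). On $(0,t_0]$ we have $f''(\gamma)=-\gamma^{-2}+O(1)$, and $f'(t_0)\ge0$. Thus $f'(\gamma)\ge1/\gamma-C$ and $e^{f(\gamma)}\le C\gamma e^{f(t_0)}$. This last range therefore contributes $O(e^{-c\hg})$, whereas $g_\gamma(\hg)\ge c\hg^{-C}$. The proof is complete.\qed

\begin{rmk}\label{rmk:sharp}
Suppose that \eqref{eq:R} holds, that $G_\gamma$ has bounded support, and that $\hg/\sqrt K\to\infty$. The lower bound in \eqref{eq:ag} shows that $\Delta\to+\infty$ uniformly on the support of $G_\gamma$. By \eqref{eq:aa}, the slope of $\ell$ in $z$ then tends to $+\infty$, uniformly on $\{\alpha\in A,\ z\le M\}$ for each $M$. So $z\to+\infty$ in posterior probability, and \eqref{eq:bvm} fails.
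\end{rmk}

\section{Proof of Corollary~\ref{cor:rv}}\label{s:cor}

Almost surely $\ha\to\rho$ and $K=n^{\rho+o(1)}$. Hence \eqref{eq:R} holds and $\log\hat S_n=o(\log n)$. Since $\sigma(\alpha,\gamma)=(1-\alpha)\log\gamma+O(1)$ for $\gamma\ge1$, \eqref{eq:gam} gives $\hg\le n^{o(1)}$. Thus b) holds.

By \eqref{eq:W} and Lemma~\ref{lem:conc}, almost surely $U_n(\beta)/K\to(\rho-\beta)W(\beta)$ for all rational $\beta$. These functions are concave and their limit is smooth, so they converge locally uniformly on $(0,1)$, together with their derivatives. The same is true of $u_n/\kappa_n$. The derivative of the limit at $\rho$ is $-W(\rho)=-\pi/\sin\pi\rho$. As $V_n(\alpha)=-(U_n(\alpha)/\alpha)'$, we obtain $\hat V_n/K\to\pi/(\rho\sin\pi\rho)$. The approximation of the posterior distribution now follows from Theorem~\ref{thm:bvm}.

By \eqref{eq:est}, $|U_n(\ha)|\le n^{o(1)}$. The mean value theorem gives, for $\beta=\rho$ and for $\beta=\alpha_n$,
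\[
U_n(\beta)=U_n(\ha)+\{1+o(1)\}W(\rho)K(\ha-\beta).
\]
By Lemma~\ref{lem:conc}, $U_n(\alpha_n)=O_p(\sqrt{\kappa_n})$, and almost surely $U_n(\rho)=u_n(\rho)+O(\kappa_n^{3/4})$. The last two assertions follow.\qed

\section{Proof of Theorem~\ref{thm:scale}}\label{s:scale}

We first treat an interior limit of $\ha_n$. We then show that $\ha_n$ must have a limit, and finally we treat the limit $0$. The three converse arguments all rest on \eqref{eq:v}, by which $v_n(\beta)$ increases exactly when $\alpha_n>\beta$.

\subsection{An interior limit}

\begin{lem}\label{lem:int}
Let $\bar F_p(1/\cdot)\in\RV_\rho$ with $\rho\in(0,1)$, and let $S>0$. If $\mathrm P(\rho,S)$ holds, then $\hat S_n\to S$ almost surely. If $\hat S_n\to S$ in probability, then $\mathrm P(\rho,S)$ holds.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:karlin}, Lemma~\ref{lem:conc} and \eqref{eq:bias}. For the second, Corollary~\ref{cor:rv} shows that $\log\hat S_n=\log\kappa_n-\alpha_n\log n+o_p(1)$. Hence $\kappa_nn^{-\alpha_n}\to S$.

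Let $A\subset(0,1)$ be a compact neighbourhood of $\rho$. The first limit in \eqref{eq:W} is uniform on $A$, because $w_n$ is increasing in $\beta$ and $W$ is continuous. So, uniformly in $\beta\in A$,
\[
y_n(\beta):=\log\frac{v_n(\beta)}{SW(\beta)}=(\alpha_n-\beta)\log n+o(1).
\]
By \eqref{eq:v}, $y_n(\beta)-y_{n-1}(\beta)$ is $O(1/n)$ and has the sign of $\alpha_n-\beta$. Fix $\epsilon>0$. For $n\ge n_0(\epsilon)$ and all $\beta\in A$,
\[
y_{n-1}(\beta)>\epsilon\ \Longrightarrow\ y_n(\beta)>\epsilon/2\ \Longrightarrow\ \alpha_n>\beta\ \Longrightarrow\ y_n(\beta)>y_{n-1}(\beta).
\]
Suppose that $y_m(\rho)>\epsilon$ for some $m\ge n_0$. By continuity, $y_m(\beta)>\epsilon$ for some $\beta>\rho$ in $A$. Then $\alpha_n>\beta$ for all $n>m$, which contradicts $\alpha_n\to\rho$. The symmetric argument excludes $y_m(\rho)<-\epsilon$.

Therefore $(\alpha_n-\rho)\log n\to0$, and so $\kappa_n\sim Sn^\rho$. Moreover $u_n(\rho)=O(\kappa_n|\alpha_n-\rho|)$, since $u_n'/\kappa_n$ is bounded on $A$. With \eqref{eq:karlin}, this is $\mathrm P(\rho,S)$.
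\end{proof}

\subsection{A bounded scale forces the discount to converge}

In the rest of this section $x=x_n=\log n$, and
\[
\phi_1(a)=\frac{e^a-1}{a},\qquad \phi_2(a)=\frac{e^a-1-a}{a^2}.
\]
Both functions are increasing. The function $\log\phi_1$ is convex, and its derivative lies in $(0,1)$ and equals $1/2$ at $0$.

Suppose that $\log\hg=O_p(1)$. Then $h_n(\ha,\hg)=x+O_p(1)$, and the equation $\partial_\gamma\ell=0$ gives $\int_0^K(\hg+\ha y)^{-1}\dd y=x+O_p(1)$. This integral equals $T$ exactly when $K=\hg\,T\phi_1(\ha T)$, and the logarithmic derivative of $T\mapsto T\phi_1(\alpha T)$ lies in $[0,\alpha+1/T]$. Together with \eqref{eq:est}, this yields
\begin{gather}
K=\hg\,x\,\phi_1(\ha x)\exp\{O_p(\ha+1/x)\},\label{eq:E1}\\
U_n(\ha)=K-\ha B_n(\ha)=(\hg-\ha)x+O_p(1).\label{eq:E2}
\end{gather}

\begin{lem}\label{lem:tight}
If $\log\hg_n=O_p(1)$, then $\alpha_n$ converges to a limit in $[0,1)$.
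\end{lem}

\begin{proof}
We have $e^{\alpha x-1}\le x\phi_1(\alpha x)\le xe^{\alpha x}$ for $x\ge1$. So \eqref{eq:E1} and Theorem~\ref{thm:disc} give $\kappa_n=n^{\alpha_n+o(1)}$. Fix $\beta_0\in(0,1)$. We claim that there are $c_0>0$ and $n_0\ge3$ such that
\begin{equation}\label{eq:claim}
n\ge n_0,\quad \alpha_n\ge\beta_0\quad\Longrightarrow\quad\kappa_n\ge c_0n^{\alpha_n}.
\end{equation}
Consider the indices with $\alpha_n\ge\beta_0$, along which $\kappa_n$ grows polynomially. Let $\beta_n=\min(\alpha_n,1-1/x)$. Since $u_n(\beta_n)\ge0$, Lemma~\ref{lem:conc} gives $\beta_nB_n(\beta_n)\le K+O_p(x\sqrt{\kappa_n})$. On the event $\{\ha<\beta_n\}$, \eqref{eq:E2} gives
\[
\ha B_n(\beta_n)\ge\ha B_n(\ha)=K-O_p(x).
\]
Dividing the two bounds shows that $\ha\ge\beta_n-o_p(1/x)$. By \eqref{eq:E1}, the deterministic sequence $n^{\alpha_n}/\kappa_n$ is then bounded in probability, and hence bounded. This proves \eqref{eq:claim}.

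Let $\beta\in[\beta_0,1)$ and $n\ge n_0$. By \eqref{eq:basic} and \eqref{eq:claim}, $\alpha_n\ge\beta$ implies $(1-\beta)v_n(\beta)\ge c_0/2$. Suppose that $(1-\beta)v_m(\beta)<c_0/4$ for some $m\ge n_0$. By \eqref{eq:v}, $v_{m+1}(\beta)\le2v_m(\beta)$. Hence $\alpha_{m+1}<\beta$, and so $v_{m+1}(\beta)<v_m(\beta)$. By induction, $\alpha_n<\beta$ for all $n>m$. In view of \eqref{eq:basic}, we have shown that
\begin{equation}\label{eq:trap}
w_m(0)\,m^{-\beta}<c_0/4\ \text{ for some }m\ge n_0\quad\Longrightarrow\quad\limsup_n\alpha_n\le\beta .
\end{equation}

First take $\beta_0=1/2$. Since $w_m(0)=o(m)$, the premise of \eqref{eq:trap} holds for some large $m$ and some $\beta$ close to $1$. Thus $\limsup\alpha_n<1$. Next take any $\beta=\beta_0\in(\liminf\alpha_n,1)$. By \eqref{eq:w0}, $w_m(0)\le m^{\alpha_m+o(1)}$, so the premise holds again. Thus $\limsup\alpha_n\le\liminf\alpha_n$.
\end{proof}

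\subsection{The Dirichlet boundary}

\begin{lem}\label{lem:dir}
If $\kappa_n\sim\gamma_*\log n$, then $(\ha_n,\hg_n)\to(0,\gamma_*)$ almost surely. If $(\ha_n,\hg_n)\to(0,\gamma_*)$ in probability, then $\kappa_n\sim\gamma_*\log n$.
\end{lem}

\begin{proof}
Let $\kappa_n\sim\gamma_*x$. Then $w_n(0)\sim\gamma_*x^2/2$, so $u_n(0)=o(w_n(0))$, and $\Lambda_p\in\RV_0$ by \eqref{eq:mix}. Almost surely, therefore, $\ha\to0$, $K\sim\gamma_*x$ and $B_n(\ha)\sim B_n(0)\sim\gamma_*x^2/2$. The equation $\partial_\gamma\ell=0$ gives $\sum_{i=1}^{n-1}\hg/(\hg+i)\le K$. Hence $\hg$ is bounded and $h_n(\ha,\hg)=x+O(1)$.

Put $a=\ha x$. Dividing \eqref{eq:est} by $x$ shows that $a$ is bounded and that $\hg=\gamma_*(1-a/2)+o(1)$. The equation $\partial_\gamma\ell=0$ also gives $\int_0^{K-1}(\hg+\ha y)^{-1}\dd y\le h_n$, whence $\gamma_*\le\hg\,\phi_1(a)+o(1)$. Every limit point of $a$ thus satisfies $(1-a/2)\phi_1(a)\ge1$. But
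\[
(1-a/2)\phi_1(a)=1-\sum_{i\ge2}\frac{(i-1)a^i}{2(i+1)!}.
\]
So $a\to0$ and $\hg\to\gamma_*$.

Conversely, let $(\ha,\hg)\to(0,\gamma_*)$ in probability, and define $a_n\in\mathbb R$ by $\kappa_n=\gamma_*x\phi_1(a_n)$. By \eqref{eq:E1}, $\ha x=a_n+o_p(1)$. Hence $\liminf a_n\ge0$ and $a_n=o(x)$. We must show that $a_n\to0$.

Fix $\epsilon>0$. Along the indices with $a_n\ge\epsilon$, \eqref{eq:E2} gives $B_n(\ha)=\{1+o_p(1)\}\gamma_*x^2\phi_2(a_n)$. This has two consequences. First, since $B_n(\ha)\le B_n(0)/(1-\ha)$,
\begin{equation}\label{eq:C1}
w_n(0)\ge b_n(0)\ge\{1-o(1)\}\gamma_*x^2\phi_2(a_n).
\end{equation}
Second, for $n\ge n_0(\epsilon)$ and all $\beta\in[0,1/2]$,
\begin{equation}\label{eq:C2}
a_n\ge\beta x+\epsilon\quad\Longrightarrow\quad u_n(\beta)\ge\gamma_*x .
\end{equation}
To see this, take any sequence of pairs $(n,\beta)$ that satisfy the premise, with $n\to\infty$. With probability tending to one, $\ha>\beta$ and
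\[
U_n(\beta)\ge U_n(\ha)+(\ha-\beta)B_n(\ha)\ge\gamma_*x+\{\epsilon-o_p(1)\}\gamma_*x\phi_2(a_n).
\]
On the other hand, $U_n(\beta)-u_n(\beta)=O_p(\sqrt{\kappa_n})=o_p(x\phi_2(a_n))$, because $\phi_1\le C\phi_2^2$ on $[0,\infty)$. This proves \eqref{eq:C2}.

Suppose now that, for some $\tau>0$, we have $a_m\ge2\tau$ for infinitely many $m$. Put
\[
\zeta=\tau^2e^{-\tau}\{\phi_2(2\tau)-\phi_2(\tau)\}>0,\qquad \epsilon=\min\{\tau,\tfrac12\log(1+\zeta)\}.
\]
Take a large such $m$, and let $\beta=\tau/x_m$. We show by induction that
\begin{equation}\label{eq:ind}
a_n\ge\beta x_n+\epsilon\qquad\text{for all }n\ge m .
\end{equation}
Below, $o(1)$ refers to $m\to\infty$ and is uniform in $n\ge m$. We use the identity $\int_0^xye^{-\beta y}\dd y=e^{-\beta x}x^2\phi_2(\beta x)$.

The case $n=m$ of \eqref{eq:ind} is clear. By \eqref{eq:basic} and \eqref{eq:C1},
\[
v_m(\beta)\ge\{1-o(1)\}\gamma_*\Big(\int_0^{x_m}ye^{-\beta y}\dd y+\frac{\zeta}{\beta^2}\Big).
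\]
If \eqref{eq:ind} holds from $m$ to $n$, then \eqref{eq:v} and \eqref{eq:C2} give
\[
v_n(\beta)-v_m(\beta)\ge\gamma_*\sum_{i=m+1}^n\frac{\Gamma(i-\beta)}{i!}\log i\ge\{1-o(1)\}\gamma_*\int_{x_m}^{x_n}ye^{-\beta y}\dd y .
\]
Thus $w_n(\beta)\ge\{1-o(1)\}\gamma_*\{x_n^2\phi_2(\beta x_n)+\zeta e^{\beta x_n}/\beta^2\}$. By \eqref{eq:id} and \eqref{eq:C2},
\begin{align*}
\kappa_{n+1}\ge\kappa_n\ge(1-\beta)\{\beta w_n(\beta)+u_n(\beta)\}&\ge\{1-o(1)\}\gamma_*\{x_n\phi_1(\beta x_n)+\zeta e^{\beta x_n}/\beta\}\\
&\ge\{1-o(1)\}(1+\zeta)\gamma_*x_{n+1}\phi_1(\beta x_{n+1}).
\end{align*}
For large $m$ this gives $\phi_1(a_{n+1})\ge e^\epsilon\phi_1(\beta x_{n+1})\ge\phi_1(\beta x_{n+1}+\epsilon)$, which closes the induction. Since \eqref{eq:ind} contradicts $a_n=o(x_n)$, we conclude that $a_n\to0$.
\end{proof}

\subsection{Conclusion}

Let $\hg_n\to\gamma_*$ in probability. By Lemma~\ref{lem:tight} and Theorem~\ref{thm:disc}, $\ha_n\to\rho$ for some $\rho\in[0,1)$. If $\rho=0$, then Lemma~\ref{lem:dir} and \eqref{eq:karlin} give i). If $\rho>0$, then $\bar F_p(1/\cdot)\in\RV_\rho$, and \eqref{eq:gam} shows that $\hat S_n\to e^{\sigma(\rho,\gamma_*)}$ in probability. Lemma~\ref{lem:int} then gives ii).

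Conversely, i) implies almost sure convergence by \eqref{eq:karlin} and Lemma~\ref{lem:dir}. Under ii), almost surely $\ha_n\to\rho$ and $\sigma(\ha_n,\hg_n)\to\sigma(\rho,\gamma_*)$, by Theorem~\ref{thm:disc}, Lemma~\ref{lem:int} and \eqref{eq:gam}. As $\sigma$ is continuous and strictly increasing in $\gamma$, it follows that $\hg_n\to\gamma_*$.\qed

\section{Proof of Theorem~\ref{thm:post}}\label{s:post}

Locally uniformly in $(\alpha,S)$ we have $\mu_{\alpha,S}(\gamma)\le C\min(\gamma,\gamma^{-d})$. So $(\alpha,S)\mapsto H_{\alpha,S}$ is continuous in total variation. Hence i) implies ii), by Corollary~\ref{cor:rv} and Lemma~\ref{lem:int}. Clearly ii) implies iii).

Assume iii). By Theorem~\ref{thm:disc}, $\bar F_p(1/\cdot)\in\RV_\rho$. Let $F(\alpha,S')=\int\gamma(1+\gamma)^{-1}H_{\alpha,S'}(\dd\gamma)$. By Corollary~\ref{cor:rv}, $F(\ha_n,\hat S_n)\to F(\rho,S)$ in probability. The function $F$ is continuous. It is strictly increasing in $S'$, because the family has a strictly monotone likelihood ratio and $G_\gamma$ is not concentrated at one point. Since $\ha_n\to\rho$, this forces $\hat S_n\to S$ in probability. Lemma~\ref{lem:int} gives i).\qed

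\section{Proof of Proposition~\ref{prp:ex}}\label{s:ex}

Let $\bar k_n(y)=k_{n,\rho}(y/n)/n$ for $0<y<n$. This is the mean of $\rho/(\rho-r)$ when $r$ is $\mathrm{Binomial}(n-1,y/n)$. Since $|\rho/(\rho-r)|\le C/(r+1)$, we have
\[
|\bar k_n(y)|\le\frac{C}{1+y},\qquad \bar k_n(y)\to k(y):=e^{-y}\sum_{r\ge0}\frac{\rho}{\rho-r}\frac{y^r}{r!}.
\]
For $0<\Re z<1$, termwise integration and Gauss's summation formula give
\[
\mathcal K(z):=\int_0^\infty y^{-z}k(y)\,\dd y=\Gamma(1-z)\,{}_2F_1(1-z,-\rho;1-\rho;1)=\frac{\Gamma(1-\rho)\Gamma(z)\Gamma(1-z)}{\Gamma(z-\rho)}.
\]
In particular $\mathcal K(\rho)=0$ and $\mathcal K(\rho+\mathrm i)\ne0$. Evaluating the Beta integrals also gives
\[
\int_0^1s^{-\rho}k_{n,\rho}(s)\,\dd s=\frac{n!}{\Gamma(n+1-\rho)}\sum_{r=0}^{n-1}\frac{-\rho\,\Gamma(r-\rho)}{r!}=\frac n{n-\rho}.
\]
The function $\xi$ is bounded. With $x=\log n$, it therefore follows from \eqref{eq:un} that
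\begin{equation}\label{eq:conv}
\frac{u_n(\rho)}{Ln^\rho}=\int_{|\log y|\le x/2}y^{-\rho}\{\xi(x-\log y)-\xi(x)\}\,\bar k_n(y)\,\dd y+O(n^{-c}).
\end{equation}

In case i), chaining over steps of length at most one bounds the term in braces by $o(1/x)(1+|\log y|)$. Hence $u_n(\rho)=o(n^\rho/x)$, and $\mathrm P(\rho,S)$ holds.

In case ii), the function $\Psi(s)=Le^{\rho s}(1+s^{-\tau}\cos s)$ is eventually increasing. Take the masses $\exp\{-\Psi^{-1}(j)\}$ for all large $j$, which are summable, and put the remaining mass on one more atom. Then $\bar F_p(e^{-s})=\Psi(s)+O(1)$, as required. On the range of integration in \eqref{eq:conv}, $x^\tau$ times the term in braces equals $\cos(x-\log y)-\cos x+o(1)(1+|\log y|)$. By dominated convergence,
\[
u_n(\rho)=Ln^\rho x^{-\tau}\big[\Re\{e^{\mathrm ix}\mathcal K(\rho+\mathrm i)\}+o(1)\big].
\]
Almost surely $\log\hat S_n=\log S-(\ha_n-\rho)x+o(1)$. The claim now follows from \eqref{eq:bias} and \eqref{eq:gam}.\qed

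\begin{thebibliography}{99}

\bibitem[Ascolani et al.(2026)]{ABF}
Ascolani, F., Beraha, M. and Favaro, S. (2026). Asymptotic regimes for maximum likelihood estimation in the Ewens--Pitman model: when the strength parameter matters. arXiv:2606.13554.

\bibitem[Balocchi et al.(2022)]{BFN}
Balocchi, C., Favaro, S. and Naulet, Z. (2022). Bayesian nonparametric inference for ``species-sampling'' problems. arXiv:2203.06076.

\bibitem[Bingham et al.(1987)]{BGT}
Bingham, N.~H., Goldie, C.~M. and Teugels, J.~L. (1987). \emph{Regular Variation}. Cambridge University Press.

\bibitem[Boucheron et al.(2013)]{BLM}
Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

\bibitem[Favaro and Naulet(2023)]{FN}
Favaro, S. and Naulet, Z. (2023). Near-optimal estimation of the unseen under regularly varying tail populations. \emph{Bernoulli} \textbf{29}.

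\bibitem[Fisher et al.(1943)]{Fis}
Fisher, R.~A., Corbet, A.~S. and Williams, C.~B. (1943). The relation between the number of species and the number of individuals in a random sample of an animal population. \emph{J. Anim. Ecol.} \textbf{12}, 42--58.

\bibitem[Franssen and van der Vaart(2021)]{FV21}
Franssen, S.~E.~M.~P. and van der Vaart, A.~W. (2021). The Bernstein--von Mises theorem for the Pitman--Yor process of nonnegative type. arXiv:2102.06059.

\bibitem[Franssen and van der Vaart(2022)]{FV22}
Franssen, S.~E.~M.~P. and van der Vaart, A.~W. (2022). Empirical and full Bayes estimation of the type of a Pitman--Yor process. arXiv:2208.14255.

\bibitem[Gnedin et al.(2007)]{GHP}
Gnedin, A., Hansen, B. and Pitman, J. (2007). Notes on the occupancy problem with infinitely many boxes: general asymptotics and power laws. \emph{Probab. Surv.} \textbf{4}, 146--171.

\bibitem[Good(1953)]{Goo}
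Good, I.~J. (1953). The population frequencies of species and the estimation of population parameters. \emph{Biometrika} \textbf{40}, 237--264.

\bibitem[Karlin(1967)]{Kar}
Karlin, S. (1967). Central limit theorems for certain infinite urn schemes. \emph{J. Math. Mech.} \textbf{17}, 373--401.

\bibitem[Koriyama et al.(2026)]{KMK}
Koriyama, T., Matsuda, T. and Komaki, F. (2026). Asymptotic mixed normality of maximum likelihood estimator for Ewens--Pitman partition. \emph{Adv. in Appl. Probab.} \textbf{58}. arXiv:2207.01949.

\bibitem[Korwar and Hollander(1973)]{KH}
Korwar, R.~M. and Hollander, M. (1973). Contributions to the theory of Dirichlet processes. \emph{Ann. Probab.} \textbf{1}, 705--711.

\bibitem[Lijoi et al.(2007)]{Lij}
Lijoi, A., Mena, R.~H. and Pr\"unster, I. (2007). Bayesian nonparametric estimation of the probability of discovering new species. \emph{Biometrika} \textbf{94}, 769--786.

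\bibitem[Mason(1982)]{Mas}
Mason, D.~M. (1982). Laws of large numbers for sums of extreme values. \emph{Ann. Probab.} \textbf{10}, 754--764.

\bibitem[Pitman(2006)]{Pit}
Pitman, J. (2006). \emph{Combinatorial Stochastic Processes}. Springer.

\bibitem[Pitman and Yor(1997)]{PY}
Pitman, J. and Yor, M. (1997). The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator. \emph{Ann. Probab.} \textbf{25}, 855--900.

\bibitem[Schweinsberg(2010)]{Sch}
Schweinsberg, J. (2010). The number of small blocks in exchangeable random partitions. \emph{ALEA} \textbf{7}. arXiv:0911.1793.

\end{thebibliography}

\end{document}
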